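\documentclass[conference,onecolumn]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{cite}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\sP}{{\mathsf P}}
\newcommand{\sQ}{{\mathsf Q}}
\newcommand{\Var}[1]{\mathrm{Var}[#1]}

\begin{document}

\title{A Short Proof of the Hybrid Inner Bound for\\ Secure Transmission with Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Villard, Piantanida and Shamai derived a hybrid digital/analog inner bound for sending a source over a wiretap channel with side information at both receivers. We give a short, self-contained proof of this bound. It rests on one estimate of the conditional entropy of a random bin index, evaluated once for each of the three terminals. It needs no typical sequences, no covering, packing or soft-covering lemma, and no Fourier-Motzkin elimination. The proof covers equality in the constraints and works under weaker hypotheses, so it also yields the digital inner bound of the same authors. As an application, we recover their optimality result for Gaussian sources, including the passage to continuous alphabets.
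\end{abstract}

%==============================================================================
\section{Introduction}

Secure transmission of a source involves three terminals. Alice observes a memoryless source and describes it to Bob over a noisy channel, with one channel use per source symbol. Eve overhears the transmission through a second channel. Each receiver also holds its own observation of the source. Alice seeks a low distortion at Bob together with a high equivocation at Eve.

This problem joins the wiretap channel~\cite{wyner,ck} with source coding with side information~\cite{sw,wz}. Villard, Piantanida and Shamai obtained a digital inner bound in~\cite{isit}, and then a hybrid digital/analog one, which is the main result of~\cite{itw}. The proof of the latter is sketched in~\cite{itw} and written out in~\cite{journal}. It uses a superposition codebook with three rates, two covering steps and two decoding steps. The decoding steps need a special analysis, because the transmitted indices depend on the codebook~\cite{mlk}. A further decoder and typicality estimates bound the equivocation, and Fourier-Motzkin elimination removes the rates.

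Other tools have since been developed. Song, Cuff and Poor~\cite{scp} analyze secure hybrid coding with a likelihood encoder and soft-covering lemmas, in a model without side information where the source is causally disclosed to Eve. The Poisson matching lemma~\cite{pml} merges covering and packing in many related problems. Closest to our method is the random binning framework of Yassaee, Aref and Gohari~\cite{osrb}, which has precursors in~\cite{mm,rr}. There, one i.i.d.\ copy of the auxiliary variables is binned, and the bin index is turned into shared randomness. The framework is applied in~\cite{osrb} to wiretap channels and to hybrid coding without secrecy. It relies on the Slepian-Wolf theorem at high binning rates and on an independence theorem at low rates.

In this paper, we take the binning construction from~\cite{osrb} and shorten the analysis through two observations. First, the four-term equivocation bound of~\cite{itw} equals the equivocation of an i.i.d.\ system minus the information that a bin index reveals about the source. Second, one entropy estimate (Lemma~\ref{lem:bin}) measures this partial leakage and also replaces both theorems used in~\cite{osrb}. Section~\ref{sec:def} recalls the model and the two known bounds. Section~\ref{sec:hybrid} proves a theorem that contains both, using only basic properties of entropy and the inequalities of Jensen and Pinsker. Section~\ref{sec:gauss}, which is not needed for the main result, treats Gaussian sources.

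\subsection*{Notations}
We write $x^n$ for $(x_1,\dots,x_n)$ and $[x]_+$ for $\max\{0,x\}$. Calligraphic letters denote alphabets, and $\log$ has base $2$. A single-letter distribution $p$ evaluated on sequences means the product distribution. Markov chains are written $X-Y-Z$. The symbol $o(1)$ refers to $n\to\infty$.

%==============================================================================
\section{Problem Definition and Prior Results}
\label{sec:def}

\subsection{Problem Definition}

All alphabets are finite, except in Section~\ref{sec:gauss}. The triples $(A_i,B_i,E_i)$ are i.i.d.\ with distribution $p(abe)$. Alice observes $A^n$ and feeds $X^n$ into a memoryless channel $p(yz|x)$. Bob observes $(B^n,Y^n)$ and Eve observes $(E^n,Z^n)$. The distortion measure $d:\cA\times\cA\to[0,d_{\max}]$ is extended to sequences by averaging over the components.

\begin{definition}[Code and achievability]
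\label{def:code}
An $n$-code consists of a stochastic encoder from $\cA^n$ to $\cX^n$ and a decoder $g:\cB^n\times\cY^n\to\cA^n$. A pair of real numbers $(D,\Delta)$ is \emph{achievable} if, for every $\varepsilon>0$, some $n$-code satisfies
\[
\bE\, d\big(A^n,g(B^n,Y^n)\big)\le D+\varepsilon ,
\qquad
\tfrac1n H(A^n|E^nZ^n)\ge\Delta-\varepsilon .
\]
The achievable pairs form the region $\cR^*$.
\end{definition}

\begin{remark}
\label{rem:share}
By definition, $\cR^*$ is closed. It also contains every convex combination of the pairs attained by finitely many $n$-codes. Indeed, run these codes independently on disjoint blocks, in nearly the required proportions. Total distortion and equivocation add over the blocks.
\end{remark}

\subsection{Prior Results}

\begin{theorem}[Digital Scheme~\cite{isit}]
\label{th:digital}
Consider a distribution $p(u|v)p(v|a)p(abe)\,p(q|t)p(tx)p(yz|x)$ and a function $\hat A:\cV\times\cB\to\cA$. Then $(D,\Delta)$ is achievable if
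\begin{align*}
&I(U;A|B)\le I(Q;Y),\qquad I(V;A|B)\le I(T;Y),\qquad D\ge\bE\,d\big(A,\hat A(V,B)\big),\\
&\Delta\le H(A|UE)-\big[I(V;A|UB)-I(T;Y|Q)+I(T;Z|Q)\big]_+ .
\end{align*}
\end{theorem}

Our target is the next statement, which is Theorem~3 of~\cite{itw}.

\begin{theorem}[Hybrid Scheme~\cite{itw}]
\label{th:hybrid}
Consider a distribution $p(u|v)p(vx|a)p(abe)p(yz|x)$ under which $X$ is a function of $(V,A)$, and a function $\hat A:\cV\times\cB\times\cY\to\cA$. Then $(D,\Delta)$ is achievable if
\begin{align}
&I(U;A)\le I(U;BY), \label{eq:h1}\\
&I(V;A|U)\le I(V;BY|U), \label{eq:h2}\\
&D\ge\bE\,d\big(A,\hat A(V,B,Y)\big), \label{eq:h3}\\
&\Delta\le H(A|UE)-I(V;A|U)-I(X;Z|UE)+\min\big\{I(V;BY|U),\,I(V;AZ|U)\big\}. \label{eq:h4}
\end{align}
\end{theorem}

%==============================================================================
\section{Hybrid Coding by Random Binning}
\label{sec:hybrid}

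\subsection{Main Result}

We prove Theorem~\ref{th:hybrid} in the following more general form.

\begin{theorem}
\label{th:main}
Consider any distribution $p(uvx|a)p(abe)p(yz|x)$ and a function $\hat A:\cU\times\cV\times\cB\times\cY\to\cA$. Then $(D,\Delta)$ is achievable if
\begin{align}
&I(U;A)\le I(U;BY), \label{eq:m1}\\
&I(UV;A)\le I(UV;BY), \label{eq:m2}\\
&D\ge\bE\,d\big(A,\hat A(U,V,B,Y)\big), \label{eq:m3}\\
&\Delta\le H(A|UEZ)-\big[H(V|UBY)-H(V|UAZ)\big]_+ . \label{eq:m4}
\end{align}
\end{theorem}

To deduce Theorem~\ref{th:hybrid}, note that \eqref{eq:m2} is the sum of \eqref{eq:h1} and \eqref{eq:h2}. When $X$ is a function of $(V,A)$, the chains $(U,V,A,E)-X-Z$ and $E-A-(U,V,Z)$ give
\[
I(X;Z|UE)=I(AV;Z|UE)=I(A;Z|UE)+I(V;Z|UA).
\]
So the first three terms on the right of \eqref{eq:h4} add up to $H(A|UEZ)-I(V;AZ|U)$. Adding the minimum gives $H(A|UEZ)-[I(V;AZ|U)-I(V;BY|U)]_+$, which is the right side of \eqref{eq:m4}.

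\subsection{Proof}
\label{sec:proof}

Write $W=(B,Y)$ and $S=(E,Z)$ for the observations of Bob and Eve. We start from $n$ i.i.d.\ copies of the whole tuple $(U,V,X,A,W,S)$. Steps 1--4 construct a variable $K$ that is nearly independent of $A^n$, lets Bob recover $(U^n,V^n)$, and leaves Eve enough equivocation. Step~5 uses the values of $K$ as the labels of codes. These steps assume that \eqref{eq:m1} and \eqref{eq:m2} are strict, and Step~6 removes this assumption.

\medskip
\subsubsection{Random binning}

Fix $\delta>0$. Strictness means that $H(U|W)<H(U|A)$ and $H(UV|W)<H(UV|A)$. Choose rational numbers
\begin{equation}
\label{eq:above}
R_1>H(U|W),\qquad R_2>H(V|UW),
\end{equation}
with $R_2\ne H(V|UAZ)$, so close to these lower limits that
\begin{equation}
\label{eq:below}
R_1<H(U|A),\qquad R_1+R_2<H(UV|A),\qquad R_2<H(V|UW)+\delta .
\end{equation}
We only consider $n$ for which $nR_1$ and $nR_2$ are integers. Let $\phi:\cU^n\to\{0,1\}^{nR_1}$ and $\psi:\cU^n\times\cV^n\to\{0,1\}^{nR_2}$ be uniformly random maps, independent of each other and of the sequences. Put
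\[
C=(\phi,\psi),\qquad M=\big(\phi(U^n),\psi(U^n,V^n)\big),\qquad K=(C,M).
\]
The next lemma says that the bin index $M$ has nearly as much entropy as three trivial upper bounds allow. Its proof is a two-layer form of the collision argument of privacy amplification~\cite{bbcm,hayashi}.

\begin{lemma}
\label{lem:bin}
Let $G$ be any subtuple of $(U,A,W,S)$, and let
\[
\mu_1=H(UV|G),\qquad \mu_2=H(U|G)+R_2,\qquad \mu_3=R_1+R_2 .
\]
If $\mu_j$ is strictly smaller than the other two, then $H(M|G^nC)\ge n\mu_j-o(1)$.
\end{lemma}

\begin{IEEEproof}
By definition,
\[
H(M|G^nC)=-\bE\log\sum_{u^n,v^n}p(u^nv^n|G^n)\,
\mathbf 1\big\{(\phi(u^n),\psi(u^n,v^n))=M\big\}.
\]
Fix $(U^n,V^n,G^n)$ and average over $C$. The indicator has mean $1$ for the true pair, $2^{-nR_2}$ for the other pairs with $u^n=U^n$, and $2^{-n(R_1+R_2)}$ for the pairs with $u^n\neq U^n$. The sum therefore has mean at most $\theta_1+\theta_2+\theta_3$, where
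\[
\theta_1=p(U^nV^n|G^n),\qquad \theta_2=2^{-nR_2}p(U^n|G^n),\qquad \theta_3=2^{-n(R_1+R_2)} .
\]
Note that $-\bE\log\theta_i=n\mu_i$. By Jensen's inequality,
\[
H(M|G^nC)\ge-\bE\log(\theta_1+\theta_2+\theta_3)
\ge n\mu_j-\sum_{i\ne j}\bE\log(1+\theta_i/\theta_j).
\]
For $i\ne j$, the ratio $\theta_i/\theta_j$ is a product of $n$ i.i.d.\ copies of a positive variable $\xi$ with $\bE\log\xi=\mu_j-\mu_i<0$. The map $s\mapsto\bE\,\xi^s$ thus has a negative right derivative at $0$, so $\bE\,\xi^s<1$ for some $s\in(0,1)$. Since $(1+t)^s\le1+t^s\le e^{t^s}$ for $t\ge0$, we get $\bE\ln(1+\theta_i/\theta_j)\le(\bE\,\xi^s)^n/s\to0$.
\end{IEEEproof}

\medskip
\subsubsection{Independence at Alice}

Take $G=A$. By \eqref{eq:below}, the strict minimum is $\mu_3$. Hence
\begin{equation}
\label{eq:alice}
I(K;A^n)=I(M;A^n|C)\le n(R_1+R_2)-H(M|A^nC)\le o(1).
\end{equation}

\subsubsection{Distortion at Bob}

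Take $G=W$. By \eqref{eq:above}, $\mu_1<\mu_2<\mu_3$. As $M$ is a function of $(U^n,V^n,C)$,
\[
H(U^nV^n|W^nK)=nH(UV|W)-H(M|W^nC)\le o(1).
\]
Let the decoder $g_k$ pick the most probable pair $(u^n,v^n)$ given $W^n$ and $K=k$, and then apply $\hat A$ to each component. Its probability of picking the true pair is at least the mean posterior probability of that pair. By Jensen's inequality, this is at least $2^{-H(U^nV^n|W^nK)}\to1$. Hence \eqref{eq:m3} gives
\begin{equation}
\label{eq:bob}
\bE\,d\big(A^n,g_K(W^n)\big)\le D+o(1).
\end{equation}

\subsubsection{Equivocation rate at Eve}

Take $G=(U,A,S)$. The chain $E-A-(U,V,Z)$ gives $\mu_1=H(V|UAZ)$. Also $\mu_2=R_2\neq\mu_1$ and $\mu_2<\mu_3$, so the lemma applies. Given $(U^n,C)$, the index $M$ takes at most $2^{nR_2}$ values. Therefore
\begin{align*}
I(A^n;M|U^nS^nC)&\le nR_2-H(M|U^nA^nS^nC)\\
&\le n\big[R_2-H(V|UAZ)\big]_++o(1).
\end{align*}
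Together with \eqref{eq:m4} and \eqref{eq:below}, this yields
\begin{equation}
\label{eq:eve}
H(A^n|S^nK)\ge H(A^n|U^nS^nK)=nH(A|US)-I(A^n;M|U^nS^nC)\ge n(\Delta-\delta)-o(1).
\end{equation}

\subsubsection{Encoding}

We now reverse the binning, as in~\cite{osrb}. Since $K$ is a function of $(U^n,V^n,C)$, the law of $(K,A^n,X^n,W^n,S^n)$ factors as
\[
\sP=\sP(k,a^n)\,\sP(x^n|k,a^n)\,p(b^ne^n|a^n)\,p(y^nz^n|x^n).
\]
Define code $k$ by the encoder $\sP(x^n|k,a^n)$, chosen arbitrarily where it is undefined, and the decoder $g_k$. Let $\sQ$ be the law obtained from $\sP$ by changing the first factor to $\sP(k)p(a^n)$. Under $\sQ$, the system given $K=k$ is exactly code $k$ run on the true source. By Remark~\ref{rem:share}, the pair
\begin{equation}
\label{eq:pair}
\Big(\bE_{\sQ}\,d\big(A^n,g_K(W^n)\big),\ \tfrac1nH_{\sQ}\Big)
\end{equation}
is achievable. Here and below, $H$ with a subscript means $H(A^n|S^nK)$ under the indicated law.

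The relative entropy of $\sP$ with respect to $\sQ$ is $I(K;A^n)$. By \eqref{eq:alice} and Pinsker's inequality, their total variation distance $\tau$ tends to $0$. The two mean distortions differ by at most $\tau d_{\max}$. For the equivocations we use a standard continuity argument (cf.~\cite{af}). Splitting off the common part $\min\{\sP,\sQ\}$ gives laws $\sP_0,\sP',\sQ'$ with
\begin{equation}
\label{eq:split}
\sP=(1-\tau)\sP_0+\tau\sP',\qquad \sQ=(1-\tau)\sP_0+\tau\sQ' .
\end{equation}
Revealing which of two components was drawn lowers a conditional entropy by between $0$ and $1$ bit. Hence
\begin{equation}
\label{eq:cont}
H_{\sQ}\ge(1-\tau)H_{\sP_0}+\tau H_{\sQ'}\ge H_{\sP}-1-\tau\,(H_{\sP'}-H_{\sQ'}),
\end{equation}
where $H_{\sP'}-H_{\sQ'}\le n\log|\cA|$. By \eqref{eq:bob} and \eqref{eq:eve}, the pair \eqref{eq:pair} has distortion at most $D+o(1)$ and equivocation rate at least $\Delta-\delta-o(1)$. As $\delta$ is arbitrary, $(D,\Delta)$ is achievable.

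\medskip
\subsubsection{End of Proof}

It remains to allow equality in \eqref{eq:m1} and \eqref{eq:m2}.

Suppose first that some channel input $X_0$, with output $Y_0$ at Bob, has $I(X_0;Y_0)>0$. Let $J$ be a Bernoulli variable of parameter $\lambda>0$, with $J$, $X_0$ and $(U,V,X,A,B,E)$ independent. Let $(U',V',X')$ equal $(U,V,X)$ if $J=0$ and $(X_0,X_0,X_0)$ if $J=1$. Let $W'$ be Bob's observation for the input $X'$. Then
\begin{align*}
I(JU';W')-I(JU';A)&\ge I(U';W'|J)-I(U';A|J)\\
&=(1-\lambda)\big(I(U;W)-I(U;A)\big)+\lambda I(X_0;Y_0)>0,
\end{align*}
and the same holds with $U'V'$ and $UV$ in place of $U'$ and $U$. So the triple $((J,U'),V',X')$ satisfies both constraints strictly. Use the estimate $\hat A$ when $J=0$ and any estimate otherwise. The right sides of \eqref{eq:m3} and \eqref{eq:m4} tend to their original values as $\lambda\to0$. Since $\cR^*$ is closed, it contains $(D,\Delta)$.

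Otherwise $p(y|x)$ does not depend on $x$, so $Y$ is independent of $(U,V,A,B)$. Then \eqref{eq:m2} gives $I(UV;A|B)=I(UV;A)-I(UV;B)\le0$, whence $A-B-(U,V,Y)$. The best estimate of $A$ from $B$ alone thus has distortion at most $D$. Alice sends a constant, and the equivocation rate is $H(A|E)\ge\Delta$. This proves Theorem~\ref{th:main}, and with it Theorem~\ref{th:hybrid}.\hfill$\blacksquare$

\subsection{Special Cases}

\subsubsection{Analog schemes}
With constant $U$ and $V$, the constraints \eqref{eq:m1} and \eqref{eq:m2} hold with equality. The bound \eqref{eq:m4} becomes $H(A|EZ)$, the equivocation of symbol-by-symbol transmission.

\subsubsection{Digital schemes}
Given the variables of Theorem~\ref{th:digital}, use $(U,Q)$ and $(V,T)$ as the two auxiliary variables of Theorem~\ref{th:main}. The source variables are independent of the channel variables, so \eqref{eq:m1} and \eqref{eq:m2} read
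\[
I(U;A)\le I(U;B)+I(Q;Y),\qquad I(V;A)\le I(V;B)+I(T;Y).
\]
The first term of \eqref{eq:m4} becomes $H(A|UE)$, and the expression in brackets becomes
\[
I(V;A|U)-I(V;B|U)+I(T;Z|Q)-I(T;Y|Q).
\]
By the chain $(U,V)-A-B$, these are exactly the conditions of Theorem~\ref{th:digital}. This substitution is not admissible in Theorem~\ref{th:hybrid} in general, as noted in~\cite{itw}. Song, Cuff and Poor~\cite{scp} obtain the analogous inclusion in their model, also with a sum constraint and a stochastic input map.

%==============================================================================
\section{Application to a Gaussian Source and a Gaussian Wiretap Channel}
\label{sec:gauss}

\subsection{System Model}

Let $A\sim\cN(0,1)$, and let Bob have no side information. Let $E=A+N_E$, $Y=X+N_Y$ and $Z=X+N_Z$, with independent centered Gaussian noises of positive variances $P_E$ and $P_Y<P_Z$. Distortion is squared error. A pair $(D,D_E)$ of positive numbers is achievable if Definition~\ref{def:code} holds with differential entropy $h$ in place of $H$, with $\Delta=\frac12\log(2\pi eD_E)$, and with mean input power at most $P+\varepsilon$, where $P>0$. Put
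\[
\rho=\frac{1+P/P_Y}{1+P/P_Z}.
\]

\subsection{Optimality of Hybrid Coding}

\begin{theorem}[Gaussian sources~\cite{itw,journal}]
\label{th:gauss}
The pair $(D,D_E)$ is achievable if and only if
\[
D\ge\frac1{1+P/P_Y},\qquad \frac1{D_E}\ge\max\Big\{1,\frac1{\rho D}\Big\}+\frac1{P_E}.
\]
\end{theorem}

In~\cite{itw}, the direct part is obtained by inserting Gaussian variables into the finite-alphabet bound. We use the same family of variables, up to scaling, and justify the insertion.

\begin{IEEEproof}[Direct part]
By closedness and monotonicity, assume $(1+P/P_Y)^{-1}<D\le1/\rho$. Let $X=\beta A+N$ and $V=\alpha A+N$, where $N\sim\cN(0,P-\beta^2)$ is independent of $A$ and the noises. Choose $\beta^2<P$ so that $\Var{A|Z}=1-\beta^2/(P+P_Z)$ equals $\rho D$. Then $1/\Var{A|EZ}=1/(\rho D)+1/P_E$, so the target equivocation rate is $h(A|EZ)$.

The entropy $h(V|AZ)=h(N|N+N_Z)$ does not depend on $\alpha$. At Costa's value~\cite{costa} $\alpha=\kappa\beta$, where $\kappa=\Var N/(\Var N+P_Y)$, we have $h(V|Y)\le h(V-\kappa Y)=h(N|N+N_Y)<h(V|AZ)$. On the other hand, $h(V|Y)\to\infty$ as $\alpha\to\infty$. Hence some $\alpha$ gives $I(V;Y)=I(V;AZ)>I(V;A)$. For this $\alpha$,
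\begin{align*}
I(A;VY)&=I(V;A)+I(X;Y)-I(V;Y)=I(X;Y)-I(V;Z|A)\\
&=I(X;Y)-I(X;Z)+I(A;Z)=\tfrac12\log(1/D),
\end{align*}
that is, $\Var{A|VY}=D$.

Fix $0<\delta<I(V;Y)-I(V;A)$. Take a finite quantization $V'$ of $V$ so fine that $I(V';Y)>I(V;Y)-\delta$ and some bounded estimate $\hat A(V',Y)$ has distortion below $D+\delta$. By data processing, $H(V'|Y)<\min\{H(V'|A),H(V'|AZ)+\delta\}$. Choose a rational $R_2\ne H(V'|AZ)$ strictly between the two sides. Bin $V'^n$ as in Step~1, with $U$ constant and $R_1=0$.

In Lemma~\ref{lem:bin}, no pair now has $u^n\ne U^n$, so $\theta_3$ and $\mu_3$ drop out. Although $G$ is continuous, $\xi$ is integrable, because $\bE[1/p(V'|G)]\le|\cV'|$. The derivative at $s=0$ is then justified by monotone convergence. Steps 2--4 thus give $\tau\to0$, a vanishing probability of decoding error, and
\[
h(A^n|S^nK)\ge n\big(h(A|EZ)-\delta\big)-o(1).
\]
As $\hat A$ is bounded, the distortion has a second moment bounded uniformly in $n$. By the Cauchy-Schwarz inequality, an event of vanishing probability contributes $o(1)$ to its mean.

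In Step~5, let the encoder of code $k$ act as before with probability $\min\{1,\sP(k|a^n)/\sP(k)\}$, and send zeros otherwise. Then \eqref{eq:split} holds, where $\sQ'$ is the law of the system given the second alternative. Since $(1-\tau)\sP_0\le\sP$, the mean power under $\sQ$ is at most $P$, and the mean distortion is at most $D+\delta+o(1)$.

It remains to bound the last term of \eqref{eq:cont}, now with differential entropies, when $\tau>0$. Since $\sP'\le\sP/\tau$, the second moment of $A^n$ under $\sP'$ is at most $n/\tau$. Under $\sQ'$, the output $Z^n$ is independent noise, and $(A^n,E^n,K)$ has density at most $c^{-n/2}p(e^n)\sP(k)/\tau$, where $c=2\pi\Var{A|E}$. The Gaussian maximum entropy bound and the nonnegativity of relative entropy give, respectively,
\[
h_{\sP'}\le\tfrac n2\log(2\pi e/\tau),\qquad h_{\sQ'}\ge\tfrac n2\log c+\log\tau .
\]
Hence $\frac1nh_{\sQ}\ge\frac1nh_{\sP}-o(1)$. Time sharing over $k$ also averages the power, and letting $\delta\to0$ finishes the proof.
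\end{IEEEproof}

\begin{IEEEproof}[Converse part]
We follow the entropy power argument indicated in~\cite{itw}. By continuity, it suffices to consider a code that meets the requirements with $\varepsilon=0$. We have $h(A^n|Y^n)\le\frac n2\log(2\pi eD)$ and $I(A^n;Y^n)\le\frac n2\log(1+P/P_Y)$, which give the bound on $D$.

Only the marginal channels matter, so take $Z$ to be $Y$ plus independent Gaussian noise. With $\gamma=(P+P_Y)/(P+P_Z)$, the maximum entropy bound gives
\begin{align*}
h(A^n|Z^n)-h(A^n|Y^n)&=I(A^n;Y^n|Z^n)\le I(X^n;Y^n|Z^n)\\
&\le h(Y^n-\gamma Z^n)-h(N_Y^n|N_Z^n)
\le\frac n2\log\frac{\gamma(P_Z-P_Y)}{P_Y(P_Z-P_Y)/P_Z}=\frac n2\log\rho .
\end{align*}
Thus $h(A^n|Z^n)=\frac n2\log(2\pi e\nu)$ for some $\nu\le\min\{1,\rho D\}$. As $N_E^n$ is independent of $(A^n,Z^n)$, the conditional entropy power inequality~\cite[Ch.~2]{egk} states that $h(A^n+N_E^n|Z^n)\ge\frac n2\log\big(2\pi e(\nu+P_E)\big)$. Therefore
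\[
h(A^n|E^nZ^n)=h(A^n|Z^n)+h(N_E^n)-h(E^n|Z^n)\le\frac n2\log\frac{2\pi e}{1/\nu+1/P_E},
\]
which gives the bound on $D_E$.
\end{IEEEproof}

%==============================================================================
\end{document}
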